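\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\QD}{\mathcal Q}
\newcommand{\Bspace}{\mathcal B}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\Energy}{\mathscr E}
\newcommand{\Area}{\operatorname{Area}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Sharp Barycentric Costs\\from Length and Area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Li proved that the least \(L^2\) energy needed to produce a tangent vector as the quadratic response of a Teichm\"uller fiber is the norm dual to the hyperbolic supremum norm on quadratic differentials, and that this norm is also the sharp cost of reaching a nearby point by pointwise barycenters. We give a short proof of both statements from one classical length--area inequality, whose proof is included. The second-order term of that inequality is the calibration. Combined with the Schwarz lemma, it also controls the nonlinear remainder. The curvature identity, the elliptic inversion and the resolvent estimates for the Bers projection are no longer needed. The same inequality gives the restoration cost and identifies the bounded-amplitude cost with a constrained \(L^1\) minimum.
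\end{abstract}

\section{Introduction}\label{sec:introduction}

A Beltrami coefficient on a closed hyperbolic surface is \emph{trivial} if it belongs to a quasiconformal self-map homotopic to the identity. The trivial coefficients form a curved submanifold of Beltrami space, so averaging them can change the conformal structure. Li \cite{Li} determined exactly how much energy a prescribed small change requires.

The reason a change costs energy is already present in the proof of Teichm\"uller's uniqueness theorem. A map homotopic to the identity cannot shorten the trajectories of a holomorphic quadratic differential \(\phi\) on average. For a trivial coefficient \(\mu\) this gives
\begin{equation}\label{eq:LA}
|\langle\mu,\phi\rangle|\le\int_X\frac{|\mu|^2}{1-|\mu|}\,|\phi|.
\end{equation}
The inequality is nonlinear, holds for measurable \(\mu\), and has the sharp leading constant. We show that it can replace the analytic machinery in Li's proof.

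\subsection{Main results}

Let \(V\) be the space of infinitesimally trivial, or vertical, Beltrami differentials on a closed hyperbolic surface \(X\). Small trivial coefficients have the form \(\Phi(v)=v+\Psi(v)\), with \(v\in V\) and \(\Psi(v)\) harmonic. The \emph{response} \(q(v)\) is the tangent vector to Teichm\"uller space represented by the quadratic part of \(\Psi(v)\).

\paragraph{The calibration.}
Li's main theorem concerns the infimum
\begin{equation}\label{eq:gamma}
\gamma(u)=\inf\{\E\|v\|_2^2:\ \E v=0,\ \E q(v)=u\}
\end{equation}
over finitely supported laws on \(V\). It says that \(\gamma\) is a norm and that
\[
\gamma^*(\phi)=\|\phi\|_{\infty,h},\qquad
|\langle q(v),\phi\rangle|<\|\phi\|_{\infty,h}\|v\|_2^2\quad(v,\phi\ne0).
\]
Moreover, single smooth solutions of \(q(v)=u\) approach the infimum. We prove all of this, for square-integrable directions as well as bounded ones, in Theorem~\ref{thm:calibration}.

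\paragraph{Creation and restoration.}
The nonlinear form of the theorem prescribes the Teichm\"uller class of the pointwise Poincar\'e barycenter of \(\Phi(v)\), where \(v\) is centered and \(\|v\|_\infty\le r\). If the prescribed class has coordinate \(\delta u\ne0\) and \(r,\delta\to0\), the least energy is asymptotic to \(\delta\gamma(u)\) exactly when \(\delta=o(r^2)\), and then two samples suffice (Theorem~\ref{thm:creation}). Returning the barycenter to the fiber costs \(4\delta^2\|u\|_{\WP}^2(1+O(r^2))\) (Theorem~\ref{thm:restoration}).

\paragraph{Bounded amplitude.}
When \(\delta\) is comparable to \(r^2\), Li obtains a limiting cost \(J\), defined by convexification. As a complement we recover this limit and show that
\[
J(x)=\min\{\|\eta\|_1:\ \|\eta\|_\infty\le1,\ \eta\text{ represents }x\}.
\]
Single directions give the same value, which answers a question in \cite[\S7]{Li} (Theorem~\ref{thm:amplitude}).

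\subsection{Relation to earlier work}

The statements reproved here are \cite[Proposition~2.10, Theorems~2.11 and 2.14]{Li} for the calibration, \cite[Theorem~4.8]{Li} and the equivalence in \cite[Corollary~4.9]{Li} for creation, \cite[Proposition~4.12]{Li} for restoration, and \cite[Theorem~3.7]{Li} for the bounded-amplitude limit. No result of \cite{Li} is assumed. We do not treat that paper's further results on energy measures, quantitative excess bounds or degenerating surfaces.

Li obtains the calibration by inverting \(\bar\partial\) on Sobolev vector fields, proving a Bochner identity, expanding the hyperbolic exponential map, and passing to measurable directions through Beurling resolvents. The nonlinear theorem then needs a second, independent analysis \cite[Appendix~A]{Li}. That analysis proves four remainder estimates for the Bers projection, using resolvents on three \(L^p\) spaces and an orbit-counting bound, and then transfers them to the fiber. Here both analyses are replaced by Lemmas~\ref{lem:length-area} and~\ref{lem:graph}.

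Inequality \eqref{eq:LA} is not new. It is a weak form of the main inequality of Reich and Strebel \cite{RS,Gardiner}, and the proof below is the averaging argument of Teichm\"uller and Bers \cite{Bers}. Markovi\'c \cite{Markovic} and Markovi\'c--Sagman \cite{MS} use second variations of inequalities of this type to study the stability of minimal surfaces. The contribution here is to apply \eqref{eq:LA} to the cost problem and to extract the nonlinear remainder from it by the Schwarz lemma.

Several elementary devices are kept from \cite{Li} and proved again: radial fields on disjoint disks, exact correction by the degree of a squaring map, comparison of the barycenter with the mean, and the decomposition of the barycenter into a fiber point and a harmonic term. The norm dual to \(\|\cdot\|_{\infty,h}\) appears in \cite[\S2]{BBV}. The coefficient \(z/|z|\) of Section~\ref{sec:amplitude} was used by Reich \cite{Reich} to obtain a sharp variational lemma in the disk.

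\subsection{Organization}

Section~\ref{sec:calibration} contains the whole proof of the calibration. Section~\ref{sec:costs} proves its nonlinear form and then the restoration estimate. Section~\ref{sec:amplitude} contains the complement on bounded amplitude, which the earlier sections do not use.

\section{Length, area and the calibration}\label{sec:calibration}

The lower bound for the energy comes from \eqref{eq:LA}. The upper bound comes from radial fields at the points of a fine net.

\subsection{Conventions and the response}

Let \(X\) be closed of genus \(g\ge2\), with hyperbolic area \(dA=\rho^2dx\,dy\). Let \(\Bspace\) be the space of bounded measurable Beltrami differentials and \(\QD\) the space of holomorphic quadratic differentials \(\phi=\varphi\,dz^2\). The norms \(\|\cdot\|_p\) refer to \(dA\), and
\[
\langle\mu,\phi\rangle=\int_X\mu\varphi\,dx\,dy,\qquad
|\phi|=|\varphi|\,dx\,dy=|\phi|_h\,dA,\qquad
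\|\phi\|_{\infty,h}=\max_X|\phi|_h.
\]

We use the standard description of Teichm\"uller space \cite{Gardiner,Hubbard}. The projection \(\pi\) from the open unit ball of \(\Bspace\) is holomorphic, and its fiber through \(0\) consists of the trivial coefficients. Its derivative at \(0\), written \(\mu\mapsto[\mu]\), identifies the tangent space \(T\) with \(\QD^*\) through the pairing above. The kernel \(V\) and the harmonic space \(H=\{\overline\varphi\rho^{-2}d\bar z/dz:\phi\in\QD\}\) give an \(L^2\)-orthogonal splitting \(\Bspace=V\oplus H\). For \(h\in H\) put \(\|[h]\|_{\WP}=\|h\|_2\). The \(L^2\) closure of \(V\) is \(V_2=H^\perp\).

Define a norm on \(T\) by
\[
N(u)=\max\{\Re\langle u,\phi\rangle:\ \|\phi\|_{\infty,h}=1\},
\]
and say that a maximizing \(\phi\) \emph{supports} \(u\). Note that \(N([\mu])\le\|\mu\|_1\). The spaces \(H\simeq T\) have dimension \(n=3g-3\), so we need not name the norm in an error term with values in them.

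Fix any holomorphic chart \(\tau\) with values in \(T\), centered at \(\pi(0)\) and with derivative the identity there. The normalized Bers chart of \cite{Li} is one choice. Constants depend only on \(X\) and \(\tau\). Put
\[
F=\tau\circ\pi,\qquad q(v)=-\tfrac12D^2F_0[v,v]\quad(v\in V).
\]
If \(\mu_t=tv+t^2\eta+O(t^3)\) in \(\Bspace\) is trivial for small real \(t\), Taylor expansion of \(F(\mu_t)=0\) gives
\begin{equation}\label{eq:taylor}
v\in V,\qquad q(v)=[\eta].
\end{equation}
By the implicit-function theorem, the small trivial coefficients are \(\Phi(v)=v+\Psi(v)\), where \(\Psi\) is holomorphic from a ball in \(V\) to \(H\) and \(\Psi(v)=O(\|v\|_\infty^2)\). Applying \eqref{eq:taylor} to \(\Phi(tv)\) gives
\begin{equation}\label{eq:response}
[\Phi(tv)]=[\Psi(tv)]=t^2q(v)+O(t^3).
\end{equation}

Take finitely many disjoint coordinate disks \(U_k\) and real functions \(\chi_k\in C_c^\infty(U_k)\). We call the differentials \(v_k=i(\chi_k)_{\bar z}\,d\bar z/dz\) a \emph{diagonal family}. For \(c_k\in\mathbb C\) and small \(t\), the map equal to \(z+itc_k\chi_k\) on each \(U_k\) and to the identity elsewhere is a diffeomorphism isotopic to the identity. Its coefficient on \(U_k\) is
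\[
\frac{itc_k(\chi_k)_{\bar z}}{1+itc_k(\chi_k)_z}
=tc_kv_k+t^2c_k^2|v_k|^2+O(t^3).
\]
By \eqref{eq:taylor}, each \(v_k\) lies in \(V\), and
\begin{equation}\label{eq:diagonal}
q\Bigl(\sum_kc_kv_k\Bigr)=\sum_kc_k^2\,q(v_k),\qquad
q(v_k)=\Bigl[\,|v_k|^2\frac{d\bar z}{dz}\Bigr].
\end{equation}
The family is \emph{spanning} if the vectors \(q(v_k)\) span \(T\).

\subsection{The length--area inequality}

Away from its zeros, a nonzero \(\phi\in\QD\) equals \(dz^2\) in \emph{natural coordinates} \(z=x+iy\), which are unique up to \(z\mapsto\pm z+c\). They define a flat metric with area form \(|\phi|\). We use one textbook property of this metric: in the universal cover, a horizontal segment is a shortest path between its endpoints \cite[\S16]{Strebel}. It holds because the cone angles exceed \(2\pi\), so the cover is \(\operatorname{CAT}(0)\) and its local geodesics minimize length \cite[II.4.1 and II.1.4]{BH}.

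\begin{lemma}[Reich--Strebel]\label{lem:length-area}
Inequality \eqref{eq:LA} holds for every trivial \(\mu\) and every \(\phi\in\QD\).
\end{lemma}

\begin{proof}
Assume \(\int_X|\phi|=1\). Let \(f:X\to X\) be homotopic to the identity with coefficient \(\mu\). In natural coordinates on source and target, the horizontal stretch and the Jacobian of \(f\) are
\[
\lambda=|f_x|=|f_z|\,|1+\mu|,\qquad \operatorname{Jac}f=|f_z|^2(1-|\mu|^2).
\]
Some lift of \(f\) commutes with the deck group. Since \(X\) is compact, this lift moves points by at most a fixed flat distance \(D\).

Fix \(\ell>0\). For almost every \(p\), the horizontal path \(I_p\) of length \(\ell\) centered at \(p\) avoids the zeros of \(\phi\) and their preimages under \(f\), and the quasiconformal map \(f\) is absolutely continuous along it. A lift of \(I_p\) is a shortest path, so
\[
\int_{I_p}\lambda=\operatorname{length}f(I_p)\ge\ell-2D.
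\]
Integrate over \(p\) against \(|\phi|\). Horizontal translation is an almost everywhere defined, area-preserving flow on the double cover formed by the horizontal unit vectors. The left side therefore integrates to \(\ell\int_X\lambda|\phi|\), and letting \(\ell\to\infty\) gives \(\int_X\lambda|\phi|\ge1\).

Since \(\int_X(\operatorname{Jac}f)|\phi|=1\), Cauchy--Schwarz now yields
\[
1\le\int_X\frac{|1+\mu|^2}{1-|\mu|^2}\,|\phi|
=1+2\Re\langle\mu,\phi\rangle
+2\int_X\frac{|\mu|^2(1+\Re\mu)}{1-|\mu|^2}\,|\phi|.
\]
As \(\Re\mu\le|\mu|\), the right side of \eqref{eq:LA} is at least \(-\Re\langle\mu,\phi\rangle\). Apply this to every \(e^{i\theta}\phi\).
\end{proof}

\subsection{The least energy}

\begin{theorem}[Li's calibration]\label{thm:calibration}
\leavevmode
\begin{enumerate}
\item The response extends continuously to \(V_2\). For nonzero \(v\in V_2\) and nonzero \(\phi\in\QD\),
\begin{equation}\label{eq:weighted}
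|\langle q(v),\phi\rangle|\le\int_X|v|^2|\phi|<\|\phi\|_{\infty,h}\|v\|_2^2.
\end{equation}
\item For every \(\varepsilon>0\) there is a spanning diagonal family, on disks as small as we wish, whose span contains for each \(u\in T\) a direction \(w\) with
\[
q(w)=u,\qquad\|w\|_2^2\le(1+\varepsilon)^2N(u).
\]
\item One has \(\gamma=N\), that is, \(\gamma^*=\|\cdot\|_{\infty,h}\). The infimum \eqref{eq:gamma} has the same value over all centered square-integrable laws on \(V_2\), and it equals the infimum of \(\|w\|_2^2\) over smooth solutions of \(q(w)=u\). For \(u\ne0\), none of these infima is attained.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For \(v\in V\), put \(\mu=\Phi(tv)\) in \eqref{eq:LA}, divide by \(t^2\), and let \(t\to0\). By \eqref{eq:response}, this gives the first inequality. The quadratic map \(q\) thus satisfies \(N(q(v))\le\|v\|_2^2\). By polarization it extends continuously to \(V_2\), and the inequality persists.

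The function \(|\phi|_h^2\) is real analytic, and it is nonconstant because \(\phi\) has zeros. Its maximum set therefore has area zero, which gives the strict inequality.

(ii) By compactness of \(X\) and of the unit sphere of \(\QD\), there are finitely many distinct points \(p_k\) such that
\[
\|\phi\|_{\infty,h}\le(1+\varepsilon)\max_k|\phi|_h(p_k),\qquad\phi\in\QD.
\]
Choose a coordinate centered at each \(p_k\) with \(\rho(0)=1\), and write \(\phi=\varphi_k\,dz^2\) there. The map \(\phi\mapsto(\varphi_k(0))_k\) embeds \(\QD\) in a finite-dimensional \(\ell^\infty\) space, and \(u\) has norm at most \((1+\varepsilon)N(u)\) on the image. Hahn--Banach gives numbers \(\alpha_k\) with
\[
\langle u,\phi\rangle=\sum_k\alpha_k\varphi_k(0),\qquad
\sum_k|\alpha_k|\le(1+\varepsilon)N(u).
\]
Take disjoint round disks about the \(p_k\) on which \(\rho^2\le1+\varepsilon\), and radial functions \(\chi_k\) normalized by \(\int|v_k|^2dx\,dy=1\). Then \(\|v_k\|_2^2\le1+\varepsilon\). Since \(|v_k|^2\) is radial, \eqref{eq:diagonal} and the mean-value property give \(\langle q(v_k),\phi\rangle=\varphi_k(0)\). Hence \(w=\sum_k\sqrt{\alpha_k}\,v_k\) has the required properties.

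(iii) Let a square-integrable law on \(V_2\) have \(\E q(v)=u\ne0\), and let \(\phi\) support \(u\). By (i),
\[
N(u)=\E\Re\langle q(v),\phi\rangle<\E\|v\|_2^2.
\]
By (ii), the uniform laws on the pairs \(\{w,-w\}\) have mean response \(u\) and energy arbitrarily close to \(N(u)\). For \(u=0\), take \(w=0\).
\end{proof}

\section{Barycenters and their exact costs}\label{sec:costs}

The Schwarz lemma turns \eqref{eq:LA} into a remainder estimate proportional to the energy. Ordinary calculus in \(L^\infty\) then carries the calibration over to barycenters.

\subsection{The fiber graph}

Choose \(r_0>0\) so that \(\Psi\) is holomorphic near the closed ball \(\|v\|_\infty\le r_0\) and satisfies \(\|\Psi(v)\|_\infty\le\|v\|_\infty\le\frac14\) on it.

\begin{lemma}[Remainder of the graph]\label{lem:graph}
If \(r_0\) is small enough, then for \(\|v\|_\infty\le r_0\),
\[
\Psi(v)=O(\|v\|_2^2),\qquad
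[\Psi(v)]=q(v)+O(\|v\|_\infty\|v\|_2^2).
\]
\end{lemma}

\begin{proof}
Inequality \eqref{eq:LA} for \(\mu=\Phi(v)\) gives
\[
N([\Psi(v)])\le2\|\Phi(v)\|_2^2=2\|v\|_2^2+2\|\Psi(v)\|_2^2.
\]
All norms on \(H\) are equivalent, so for small \(r_0\) the last term is at most half the left side. This proves the first estimate.

For \(v\ne0\), put \(R=r_0/\|v\|_\infty\ge1\). The holomorphic function \(t\mapsto[\Psi(tv)]-t^2q(v)\) vanishes to third order at \(0\), by \eqref{eq:response}. On \(|t|\le R\) it is bounded by \(CR^2\|v\|_2^2\), by the first estimate and \eqref{eq:weighted}. The Schwarz lemma bounds its value at \(t=1\) by \(CR^{-1}\|v\|_2^2\).
\end{proof}

\subsection{The output of a centered law}

Let \(d(a,b)=2\operatorname{arctanh}|(a-b)/(1-\bar ab)|\) be the Poincar\'e distance on \(\D\). The formula shows that
\begin{equation}\label{eq:distance}
d(a,b)^2=4|a-b|^2+R_4(a,b),
\end{equation}
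where \(R_4\) is real analytic near \((0,0)\) and vanishes there to fourth order. Also \(d(a,b)\ge2|a-b|\), since the metric density is at least \(2\).

We use the following properties of barycenters \cite[\S\S4 and 6]{Sturm}. If a random point \(\mu\) stays in a compact subset of \(\D\), then \(a\mapsto\E d(a,\mu)^2\) has a unique minimizer \(\beta\). It depends continuously on the law, lies in every closed hyperbolically convex set carrying the law, and satisfies
\begin{equation}\label{eq:variance}
\E d(a,\mu)^2-\E d(\beta,\mu)^2\ge d(a,\beta)^2.
\end{equation}

A \emph{centered law of radius \(r\)} is a strongly measurable random element \(v\in V\) with \(\E v=0\) and \(\|v\|_\infty\le r\) almost surely. Put \(\mu=\Phi(v)\), and let \(\beta\) be the pointwise barycenter of \(\mu\). Coordinate changes act on coefficients by rotations, so \(\beta\) is a Beltrami differential. It minimizes
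\[
\Energy(\nu)=\E\int_Xd(\nu,\mu)^2\,dA.
\]
The law has \emph{energy} \(M=\E\|v\|_2^2\), \emph{dispersion} \(\Energy(\beta)\), and \emph{output} \(y=F(\beta)\). Note that \(M=O(r^2)\).

\begin{lemma}[Output and dispersion]\label{lem:law}
For small \(r\), uniformly over centered laws of radius \(r\),
\begin{equation}\label{eq:law}
y=\E q(v)+O(rM),\qquad4M\le\Energy(\beta)\le4(1+Cr^2)M.
\end{equation}
Moreover, \(\beta=\Phi(b)+h\), where \(b\in V\) and \(h\in H\) satisfy
\begin{equation}\label{eq:split}
\|b\|_\infty=O(r^3),\qquad h=O(r^2),\qquad y=[h]+O(r^2\|h\|_2).
\end{equation}
\end{lemma}

\begin{proof}
We have \(|\mu|,|\beta|\le2r\). Orthogonality and Lemma~\ref{lem:graph} give \(\E\|\mu\|_2^2\le(1+Cr^2)M\). Put \(e=\beta-\E\mu\). At each point of \(X\), the critical-point equation for \(\beta\) and \eqref{eq:distance} give
\[
|e|\le C(|\beta|^3+\E|\mu|^3)\le C'(|e|^3+\E|\mu|^3).
\]
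Since \(|e|\le4r\), the term \(|e|^3\) can be absorbed. Thus \(\|e\|_\infty=O(r^3)\) and \(\|e\|_1=O(rM)\).

Let \(b\) be the \(V\)-component of \(\beta\). Because \(\E\mu=\E\Psi(v)\) is harmonic, \(b\) is also the \(V\)-component of \(e\). Hence \(\|b\|_\infty=O(r^3)\) and \(\|b\|_2^2\le\|e\|_\infty\|e\|_1=O(r^4M)\). The difference \(h=\beta-\Phi(b)\) is harmonic, and Lemma~\ref{lem:graph} gives
\[
[h]=\E[\Psi(v)]+[e]-[\Psi(b)]=\E q(v)+O(rM).
\]
In particular \(h=O(M)=O(r^2)\). The segment from \(\Phi(b)\) to \(\beta\) is thus within \(O(r^2)\) of the origin in \(\Bspace\), and \(DF=DF_0+O(r^2)\) along it. Since \(F(\Phi(b))=0\), we obtain \(y=[h]+O(r^2\|h\|_2)\). This proves \eqref{eq:split} and the expansion of \(y\).

Finally,
\[
4M\le4\E\|v-b\|_2^2\le4\E\|\mu-\beta\|_2^2
\le\Energy(\beta)\le\Energy(0)\le4(1+Cr^2)\E\|\mu\|_2^2,
\]
which gives the dispersion bounds.
\end{proof}

\subsection{Exact pairs and the creation cost}

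By a \emph{pair} we mean the uniform law on \(\{v,-v\}\). Its barycenter is the pointwise midpoint of \(\Phi(v)\) and \(\Phi(-v)\), so its output \(G(v)\) is continuous in \(v\). By \eqref{eq:law}, \(G(v)=q(v)+O(\|v\|_\infty^3)\).

\begin{lemma}[Exact correction]\label{lem:correction}
Let \(w\) lie in the span \(E\) of a spanning diagonal family. Suppose that \(0<s_j\to0\) and \(u_j\to q(w)\). Then for large \(j\) there are \(w_j\in E\) with \(w_j\to w\) and \(G(s_jw_j)=s_j^2u_j\).
\end{lemma}

\begin{proof}
Write \(w=\sum_ka_kv_k\), and order the family so that \(q(v_1),\dots,q(v_n)\) is a basis of \(T\). Let \(w(c)\) result from replacing \(a=(a_1,\dots,a_n)\) by \(c\in\mathbb C^n\). By \eqref{eq:diagonal}, the continuous maps \(c\mapsto s_j^{-2}G(s_jw(c))-u_j\), written in this basis, converge locally uniformly to
\[
c\longmapsto(c_1^2-a_1^2,\dots,c_n^2-a_n^2).
\]
The limit has an isolated zero at \(a\), with local degree \(2^m\), where \(m\) counts the vanishing coordinates of \(a\). Brouwer degree is stable under small uniform perturbations. Hence every neighborhood of \(a\) contains a zero of the \(j\)-th map for all large \(j\).
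\end{proof}

Let \(\mathcal I(y;r)\) and \(\mathcal K(y;r)\) be the infima of the energy and of the dispersion over centered laws of radius \(r\) with output exactly \(y\).

\begin{theorem}[Li's sharp creation cost]\label{thm:creation}
Let \(u\in T\), and let \(r_j,\delta_j\) be positive sequences tending to zero.
\begin{enumerate}
\item If \(\delta_j/r_j^2\to0\), then
\[
\frac{\mathcal I(\delta_ju;r_j)}{\delta_j}\to\gamma(u),\qquad
\frac{\mathcal K(\delta_ju;r_j)}{4\delta_j}\to\gamma(u),
\]
and the same holds for the infima over pairs.
\item Conversely, let \(u\ne0\). Suppose that centered laws of radius \(r_j\) and output \(\delta_ju\) have energy asymptotic to \(\delta_j\gamma(u)\), or dispersion asymptotic to \(4\delta_j\gamma(u)\). Then \(\delta_j/r_j^2\to0\).
\item Let \(E_0\) be the span of a diagonal family whose responses form a basis of \(T\). For laws with values in \(E_0\), statement \textup{(i)} holds with \(\gamma\) replaced by the norm \(N_0\bigl(\sum_k\alpha_kq(v_k)\bigr)=\sum_k|\alpha_k|\,\|v_k\|_2^2\).
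\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:law}, it is enough to consider energies.

(i) Every law with output \(\delta_ju\) satisfies \(\delta_jN(u)\le(1+Cr_j)M\), by \eqref{eq:law} and \eqref{eq:weighted}. For the opposite bound, take \(w\) from Theorem~\ref{thm:calibration}(ii) and apply Lemma~\ref{lem:correction} with \(s_j=\sqrt{\delta_j}\) and \(u_j=u\). The pair \(\pm s_jw_j\) has output \(\delta_ju\), radius \(O(s_j)=o(r_j)\), and energy \(\delta_j(\|w\|_2^2+o(1))\). Let \(j\to\infty\) and then \(\varepsilon\to0\).

(ii) Let \(\phi\) support \(u\). Write \(M_j\) for the energy of the \(j\)-th law and \(m_j=\E|v|^2\le r_j^2\) for its energy density. By \eqref{eq:law} and \eqref{eq:weighted},
\[
\int_Xm_j(1-|\phi|_h)\,dA\le M_j-\delta_jN(u)+Cr_jM_j=o(M_j).
\]
For fixed \(s>0\), the set \(\{|\phi|_h\le1-s\}\) therefore carries energy \(o(M_j)\). It follows that
\[
\limsup_{j\to\infty}M_j/r_j^2\le\Area\{|\phi|_h>1-s\}.
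\]
As \(s\to0\), the right side tends to the area of the maximum set, which is zero. Since \(M_j\sim\delta_jN(u)\), this proves (ii).

(iii) By \eqref{eq:diagonal}, \(q\) maps \(E_0\) onto \(T\), and \(N_0(q(w))=\|w\|_2^2\) on \(E_0\). The proof of (i) applies with \(N_0\) in place of \(N\).
\end{proof}

\subsection{The restoration cost}

Restoration requires \eqref{eq:LA} at a nearby point of the fiber. To change the base point we use a classical estimate for the Beltrami equation \cite[Ch.~V]{Ahlfors}, which is needed nowhere else. There are absolute constants \(s_0,C>0\) such that, if a quasiconformal homeomorphism \(f_0\) of \(\mathbb C\) is the identity outside \(\D\) and its coefficient has norm \(s\le s_0\), then
\begin{equation}\label{eq:beltrami}
\|\partial f_0-1\|_{L^4(\mathbb C)}+\sup_{\mathbb C}|f_0(z)-z|\le Cs.
\end{equation}

\begin{lemma}[Two trivial coefficients]\label{lem:two-point}
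Let \(\nu\) and \(\nu_0\) be trivial, with \(\|\nu\|_\infty\le\frac12\) and \(s=\|\nu_0\|_\infty\) small. Then \(\xi=\nu-\nu_0\) satisfies
\[
N([\xi])\le C(\|\xi\|_2^2+s\|\xi\|_2).
\]
\end{lemma}

\begin{proof}
Let \(f,f_0\) be the corresponding self-maps of \(X\), and let \(\|\phi\|_{\infty,h}=1\). The coefficient \(\kappa\) of \(f\circ f_0^{-1}\) is trivial, has norm at most \(\frac34\), and satisfies
\[
\kappa\circ f_0=\frac{\xi}{1-\overline{\nu_0}\nu}\,
\frac{\partial f_0}{\overline{\partial f_0}}.
\]
Apply \eqref{eq:LA} to \(\kappa\) and change variables by \(f_0\). The result is
\[
|\langle\xi,\psi\rangle|\le C\int_X|\xi|^2|\psi|,\qquad
\psi=\frac{1-|\nu_0|^2}{1-\overline{\nu_0}\nu}\,
(\varphi\circ f_0)(\partial f_0)^2\,dz^2.
\]
The lift of \(f_0\) to \(\D\) that commutes with the deck group moves points a bounded hyperbolic distance. It therefore extends quasiconformally by the identity outside \(\D\). On a relatively compact fundamental domain, \eqref{eq:beltrami} gives \(\bigl\||\psi-\phi|_h\bigr\|_2\le Cs\). Since \(|\xi|\le1\),
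\[
|\langle\xi,\phi\rangle|\le C\int_X|\xi|^2|\phi|+C\int_X|\xi|\,|\psi-\phi|
\le C(\|\xi\|_2^2+s\|\xi\|_2).\qedhere
\]
\end{proof}

Fix a ball \(U\subset V\) about \(0\) of radius at most \(r_0\). The \emph{restoration cost} of a law is
\[
\Delta=\inf_{\nu\in\Phi(U)}\Energy(\nu)-\Energy(\beta).
\]

\begin{theorem}[Li's restoration estimate]\label{thm:restoration}
For small \(r\), every centered law of radius \(r\) and output \(y\) satisfies
\[
\bigl|\Delta-4\|y\|_{\WP}^2\bigr|\le Cr^2\|y\|_{\WP}^2.
\]
\end{theorem}

\begin{proof}
Write \(\beta=\nu_0+h\) with \(\nu_0=\Phi(b)\), as in \eqref{eq:split}. Then \(\|y\|_{\WP}=(1+O(r^2))\|h\|_2\), and \(b\in U\) for small \(r\).

By \eqref{eq:distance}, the Hessian of \(a\mapsto\E d(a,\mu)^2\) is \(8I+O(r^2)\) on \(|a|\le2r\). Taylor expansion at its critical point \(\beta\) gives
\[
\Delta\le\Energy(\nu_0)-\Energy(\beta)\le(4+Cr^2)\|h\|_2^2.
\]

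For any \(\nu\in\Phi(U)\), put \(\xi=\nu-\nu_0\). Lemma~\ref{lem:two-point} and \eqref{eq:split} give, for small \(r\),
\[
2\Bigl|\int_X\xi\overline h\,dA\Bigr|
\le C\|h\|_2(\|\xi\|_2^2+r^3\|\xi\|_2)
\le\|\xi\|_2^2+C'r^6\|h\|_2^2.
\]
By \eqref{eq:variance}, \(\Energy(\nu)-\Energy(\beta)\ge4\|\xi-h\|_2^2\ge4(1-C'r^6)\|h\|_2^2\).
\end{proof}

\section{The cost at bounded amplitude}\label{sec:amplitude}

The middle term of \eqref{eq:weighted} keeps track of where the energy lies. This makes the amplitude-constrained problem linear.

Following \cite{Li}, let \(\mathscr C\) be the closed convex hull of the points \((q(w),\|w\|_2^2)\) with \(w\in V\) and \(\|w\|_\infty\le1\). With \(\inf\emptyset=\infty\), put
\begin{align*}
J(x)&=\inf\{m:\ (x,m)\in\mathscr C\},\\
J^{(2)}(x)&=\inf\{\|w\|_2^2:\ w\in V,\ \|w\|_\infty\le1,\ q(w)=x\}.
\end{align*}
We compare these with
\[
L(x)=\inf\{\|\eta\|_1:\ \eta\in\Bspace,\ \|\eta\|_\infty\le1,\ [\eta]=x\}.
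\]
The convex function \(L\) is finite exactly on the closed unit ball \(\mathscr D\) of the Teichm\"uller norm, and it is continuous in the interior. By weak-\(*\) compactness, \(L\) is lower semicontinuous and its infimum is attained for \(x\in\mathscr D\).

\begin{lemma}[Filling by disks]\label{lem:filling}
For \(x\in\operatorname{int}\mathscr D\) and \(\varepsilon>0\), the span of some spanning diagonal family contains a direction \(w\) with \(q(w)=x\), \(\|w\|_\infty<1\) and \(\|w\|_2^2<L(x)+\varepsilon\).
\end{lemma}

\begin{proof}
Mixing a minimizer with a representative of norm less than one gives \(\eta\) with \([\eta]=x\), \(\|\eta\|_\infty<1\) and \(\|\eta\|_1<L(x)+\varepsilon\).

For each \(j\), Vitali's covering theorem gives finitely many disjoint hyperbolic disks \(U_k\) of radius less than \(1/j\) that omit area less than \(1/j\). Use a centered disk-model coordinate on each, and let \(\chi_k\) be a smoothed cone of slope \(2\). We can arrange that \(|v_k|\le1\), and that \(\sum_k|v_k|^2=1\) outside a set of area less than \(2/j\). For \(\xi\in\Bspace\), let \(\xi_k\) be the \(dA\)-mean of its coefficient on \(U_k\), and put
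\[
A_j\xi=\sum_k\xi_k|v_k|^2\frac{d\bar z}{dz}.
\]
By \eqref{eq:diagonal}, the direction \(w=\sum_k\sqrt{\xi_k}\,v_k\) has \(q(w)=[A_j\xi]\) and \(|w|^2=|A_j\xi|\).

The linear maps \(A_j\) increase neither the \(L^1\) norm nor the \(L^\infty\) norm. They satisfy \(A_j\xi\to\xi\) in \(L^1\) for continuous \(\xi\), and hence for all \(\xi\). In particular, the maps \(h\mapsto[A_jh]\) converge to an isomorphism \(H\to T\). For large \(j\) the family is therefore spanning, and there are \(h_j\to0\) in \(H\) with \([A_j(\eta+h_j)]=x\). Take \(\xi=\eta+h_j\) with \(j\) large.
\end{proof}

\begin{theorem}[The bounded-amplitude cost]\label{thm:amplitude}
One has \(J=J^{(2)}=L\). As \(r\to0\), both \(\mathcal I(r^2x;r)/r^2\) and \(\mathcal K(r^2x;r)/(4r^2)\) converge to \(L(x)\), locally uniformly on \(\operatorname{int}\mathscr D\). The same holds for the infima over pairs.
\end{theorem}

\begin{proof}
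Let \(w\in V\) with \(\|w\|_\infty\le1\). By \eqref{eq:weighted} and Hahn--Banach, \(q(w)\) extends to all integrable measurable quadratic differentials with the bound \(\int_X|w|^2|\phi|\). Thus \(q(w)=[\eta]\) for some \(\eta\) with \(|\eta|\le|w|^2\), and
\begin{equation}\label{eq:linear}
L(q(w))\le\|w\|_2^2.
\end{equation}
The epigraph of \(L\) is closed and convex, so \(L\le J\le J^{(2)}\). Lemma~\ref{lem:filling} gives equality on \(\operatorname{int}\mathscr D\).

For \(x\in\partial\mathscr D\), a supporting hyperplane gives \(\phi\ne0\) with \(\Re\langle x,\phi\rangle=\int_X|\phi|\). The only admissible \(\eta\) is then \(\overline\varphi/|\varphi|\), which equals \(1\) in natural coordinates, and \(L(x)=\Area(X)\). Fill \(X\), up to a null set, with countably many disjoint disks that are round in centered natural coordinates. Put \(w=iz/|z|\) on each disk. Smoothing the cones \(2(|z|-\text{radius})\) on finitely many disks exhibits \(w\) as an \(L^2\) limit of sums over diagonal families. Hence \(w\in V\) and \(q(w)=x\), by \eqref{eq:diagonal} and continuity. Since \(|w|=1\) almost everywhere, \(J^{(2)}(x)\le L(x)\).

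Finally, let \(r_j\to0\) and \(x_j\to x\in\operatorname{int}\mathscr D\). For a centered law of radius \(r_j\) and output \(r_j^2x_j\), Jensen's inequality, \eqref{eq:linear} and \eqref{eq:law} give
\[
M/r_j^2\ge L\bigl(\E q(v/r_j)\bigr)=L\bigl(x_j+O(r_j)\bigr)\longrightarrow L(x).
\]
In the other direction, take \(w\) from Lemma~\ref{lem:filling} and apply Lemma~\ref{lem:correction} with \(s_j=r_j\) and \(u_j=x_j\). For large \(j\), the pair \(\pm r_jw_j\) has radius \(r_j\), output \(r_j^2x_j\), and energy less than \(r_j^2(L(x)+\varepsilon)\). Convergence along all such sequences is locally uniform convergence, and \eqref{eq:law} transfers it to the dispersion.
\end{proof}

\section{Further questions}\label{sec:questions}

Inequality \eqref{eq:LA} contains no constant depending on the surface. Such dependence enters later, through the comparison of norms on \(H\), the chart, and the fundamental domain in Lemma~\ref{lem:two-point}. We have not tracked it. It would be useful to know whether doing so improves the powers of the systole in \cite[\S5]{Li}.

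Li also asks for the exact coefficient of \(\lambda^2\) in \(J(\lambda u)-\lambda\gamma(u)\). Theorem~\ref{thm:amplitude} reduces this question to an \(L^1\) minimization under a pointwise bound and \(3g-3\) complex linear constraints.

\end{document}
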